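\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\dat}{\mathsf c}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\title{Arnold diffusion and unbounded spin-up in the spin-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin-spin model describes the rotation of two ellipsoids whose centers follow a fixed Keplerian orbit. When he introduced it, Misquero pointed out that Arnold diffusion should be expected. We prove that diffusion takes place and that it is unbounded. For every eccentricity $e\in(0,1)$ there is a number $a_0(e)$ such that the following holds for any two triaxial ellipsoids on an orbit with semimajor axis larger than $a_0(e)$. Along some solutions both angular velocities grow like $(\log t)/(2b)$, and along others the total spin visits any prescribed sequence of large values. There are no exceptional parameters and no perturbation is added to the model. The number $b$ is the height of a complex singularity. It tends to an explicit function of $e$ as the coupling tends to zero, and in this limit the rate is optimal among solutions with bounded relative angular velocity. The proof rests on two exponentially small effects, which do not vanish because the gravitational coefficients are positive.
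\end{abstract}

\textbf{Keywords:} Celestial mechanics, Rotational dynamics, Arnold diffusion, Unbounded solutions, Exponentially small splitting, Adiabatic invariants.

\section{Introduction}

\subsection{Motivation}

A rigid satellite in the planar spin-orbit problem cannot spin up indefinitely. Its period map has invariant curves at arbitrarily large velocities, and they confine every solution, as for the forced pendulum \cite{Levi}. Misquero \cite{Mis} extended this problem to two ellipsoids and obtained the spin-spin model, a pair of coupled and periodically forced pendula. In the final section of \cite{Mis} he observes that KAM tori no longer divide the phase space, and he expects Arnold diffusion. Later work on the model concerns resonances and linear stability \cite{CGM,BCL} and stability for long finite times \cite{CDG}. To our knowledge, it has remained open whether the spins are bounded for all time.

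The question is a concrete instance of two general problems: Arnold's problem on the instability of nearly integrable systems \cite{Arn}, and Mather's conjecture that generic time-periodic potentials produce unbounded orbits \cite{Mat} (see \cite{Du} for recent work in low regularity). The available results do not decide it. The theorems of \cite{KZ} concern generic smooth perturbations. Those of \cite{GT,CL} are analytic, but they are also generic, and they assume hyperbolicity in the unperturbed system. The unbounded orbits of \cite{BT,DLS} come from a hyperbolic closed geodesic of the kinetic energy, and here the kinetic energy is flat. The analytic instability results of \cite{Fay,FPSS} concern systems that one is free to construct or to perturb. For given equations of celestial mechanics, the closest results are \cite{GPS}, on large variations of the angular momentum in the restricted three-body problem, and \cite{CFG}, on the four-body problem. They rely on nearly parabolic motions and on secular dynamics, respectively.

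The spin-spin model is an analytic perturbation of two free rotators, with finitely many parameters. The splitting of its separatrices is exponentially small in the coupling, and the drift is exponentially small in the spin. Neither effect is given by the Melnikov integral. Moreover, an orbit that goes to infinity needs the drift to be nonzero at \emph{every} large value of the spin.

\subsection{Setting of the model}

We use the units of \cite{Mis}. The orbital period is $2\pi$ and the polar moments of inertia satisfy $\cC_1+\cC_2=1$. The orbit has eccentricity $e\in(0,1)$, semimajor axis $a$, radius $r(t)$ and true anomaly $f(t)$, with pericenter at $t=0$. Put $\rho=a/r$. The angles of the bodies satisfy
\begin{equation}\label{model}
\cC_j\ddot\theta_j=-\partial_{\theta_j}\mathcal V(t,\theta_1,\theta_2),\qquad j=1,2,
\end{equation}
where
\[
\mathcal V=-\frac{\rho^3}{4}\sum_{j=1}^2\Lambda_j\cos(2\theta_j-2f)-\frac{\rho^5}{4}\sum_{m\in\Xi}\Lambda^{m_1}_{m_2}\cos\big(2m_1(\theta_1-f)+2m_2(\theta_2-f)\big)
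\]
and $\Xi=\{m\in\mathbb Z^2:|m_1|+|m_2|\le2\}$. We only assume that the constants $\Lambda_j$ and $\Lambda^{m_1}_{m_2}=\Lambda^{-m_1}_{-m_2}$ are positive, as they are for triaxial ellipsoids. The numbers
\[
\kappa=\frac{2\Lambda^1_{-1}}{\cC_1\cC_2},\qquad \nu=\cC_1-\cC_2,\qquad \sigma=\log\frac{1+\sqrt{1-e^2}}{e}-\sqrt{1-e^2}
\]
will appear throughout. We call $\kappa$ the \emph{coupling}. Note that $|\nu|<1$.

We need some classical facts about Kepler's equation, see \cite{Win}. The functions $\rho$ and $f$ are holomorphic on the closed strip $|\Im t|\le\sigma$, except at $\pm i\sigma+2\pi\mathbb Z$. Also $\rho(i\tau)>0$ for $|\tau|<\sigma$, and
\begin{equation}\label{kepler}
\rho(t)^5=c_*(\sigma+it)^{-5/2}(1+o(1))\quad\text{as }t\to i\sigma,\qquad c_*=\big(2\sqrt{1-e^2}\big)^{-5/2}.
\end{equation}
The Fourier coefficients of $\rho$ are the Bessel values $\mathrm J_k(ke)>0$. Hence
\[
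\rho^5=\sum_{k\in\mathbb Z}\rho_ke^{ikt},\qquad \rho_k=\rho_{-k}>0 .
\]

\subsection{Approach and results}

Take the variables $x_j=2\theta_j$, $\psi=x_2-x_1$ and $\phi=\cC_1x_1+\cC_2x_2$. Then \eqref{model} becomes
\begin{equation}\label{x}
\cC_j\ddot x_j=i\sum_{m\in\Xi}m_j\beta_m(t)\,e^{im\cdot x-2i(m_1+m_2)f},
\end{equation}
where $\beta_m=\Lambda^{m_1}_{m_2}\rho^5$, plus $\Lambda_j\rho^3/2$ if $\pm m$ is the $j$-th unit vector. When $\dot\phi$ is large and $\dot\psi$ is bounded, averaging over $\phi$ gives the \emph{averaged model}
\begin{equation}\label{av}
\ddot\phi=0,\qquad \ddot\psi+\kappa\rho(t)^5\sin\psi=0 .
\end{equation}
Thus the total spin $\cS=\cC_1\dot\theta_1+\cC_2\dot\theta_2=\dot\phi/2$ is an adiabatic invariant.

Our main result, Theorem \ref{main}, has the single hypothesis $0<\kappa<\kappa_0(e)$. It gives a solution of \eqref{model} with
\[
\dot\theta_j(t)=\frac{\log t}{2b}+O(\log\log t),\qquad j=1,2,\qquad b=\sigma-O(\kappa^2),
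\]
and solutions along which $\cS$ visits any prescribed sequence of large values. In particular, if $\mathcal V$ is multiplied by a small parameter, there are unbounded solutions for \emph{all} small positive values of that parameter. Theorem \ref{sharp} is a matching upper bound. For ellipsoids one has $\kappa<9/(8a^2)$, so the hypothesis holds for all masses and triaxial shapes once the orbit is wide enough (Corollary \ref{cor}).

The mechanism is the following. The pendulum in \eqref{av} has two transverse homoclinic orbits near a resonance $\dot\psi=N$. Exactly one of their complex singularities in the upper half-plane has the least height $b$. Each passage under this singularity changes the adiabatic invariant by an amount of order $\dot\phi^{-\nu}e^{-b\dot\phi}$. We choose the sign of this change through the waiting time before the next homoclinic excursion.

Sections \ref{sec:slow} and \ref{sec:inner} contain the complex estimates. They are used in Section \ref{sec:hom} to find the homoclinic orbits and in Section \ref{sec:jump} to compute the change of the invariant. The theorems are proved in Section \ref{sec:main} and applied to ellipsoids in Section \ref{sec:app}. The singularities are located in the appendices.

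Several ingredients come from earlier work. The link between adiabatic invariants and complex singularities is classical \cite{LL}, and exponential upper bounds are due to Neishtadt \cite{Nei}. Inner equations go back to Lazutkin; see \cite{Gel,BFGS} for rapidly forced pendula, and \cite{GL} for the symplectic pairing that we use. Gelfreich and Sauzin \cite{GS} deduced that a splitting constant is nonzero from the positivity of a Borel transform. Gulkanov \cite{Gul} recently proved such a positivity for the rapidly forced pendulum, including the response of a background with even harmonics to a perturbation with odd ones. Our Lemma \ref{pos} is of the same kind, for a system in which the fast angle is itself an unknown. These works do not address unbounded motion.

\section{Slow families of solutions}\label{sec:slow}

In this section we construct circles of solutions that follow an averaged solution in complex time. We also show that two such circles are exponentially close. The $k$-th Fourier coefficient of a function $g(t,\vt)$ in the angle $\vt$ is written $g^{[k]}$.

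\subsection{Two equations with a fast angle}

If $\psi$ solves \eqref{av}, then $u=-i\psi$ solves $\ddot u=-\kappa\rho^5\sinh u$. This is a particular case of
\begin{equation}\label{liou}
\ddot u=\alpha_1(t)e^u+\alpha_2(t)e^{-u},\qquad \alpha_1,\alpha_2\text{ holomorphic},\quad\alpha_1\ne0 .
\end{equation}

\begin{definition}
A solution of \eqref{liou} has a \emph{pole} at $t_0$ if it is holomorphic in a disc centered at $t_0$ and slit along a radius, and $w=e^{-u/2}$ satisfies $w\to0$ and $\dot w=q_0+O(t-t_0)$ as $t\to t_0$, where $2q_0^2=\alpha_1(t_0)$.
\end{definition}

We treat two cases together. In both of them $\omega$ is a large parameter.

\emph{Case I.} Consider the pendulum
\begin{equation}\label{pend}
\ddot\eta=-\sum_{k\in\mathbb Z}g_k\sin(\eta+k\vt),\qquad\dot\vt=\omega,
\end{equation}
where $g_0=1$ and the $g_k$ are positive and decay exponentially. Put $\eta^0=2\arctan\sinh t$, $u^0=-i\eta^0$ and $\Phi=\omega t$. The function $u^0$ has a pole at $t_0=i\pi/2$. We look for solutions $\eta=\eta^0(t)+\xi(t,\vt)$, and we write $F(t,\vt,\xi)$ for the right side of \eqref{pend}.

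\emph{Case II.} Let $x^0$ be a real solution of \eqref{av} with $\dot\phi^0=\omega$, called the \emph{reference}. Put $u^0=-i\psi^0$ and $\Phi=\phi^0+\nu\psi^0/2-2f$. We look for a family of solutions of \eqref{x} of the form
\begin{equation}\label{family}
x(t,\chi)=x^0(t)+(\chi,\chi)+\xi(t,\chi+\Phi(t)),\qquad\chi\in\mathbb R/2\pi\mathbb Z .
\end{equation}
Now the force is
\[
F_j=\frac{i}{\cC_j}\sum_{m\in\Xi}m_j\beta_m\exp\Big(i(m_1+m_2)\vt+\frac{m_1-m_2}{2}u^0+im\cdot\xi\Big).
\]

In both cases the equation for $\xi$ is
\begin{equation}\label{xi}
D^2\xi=F(t,\vt,\xi)-F^{[0]}(t,0),\qquad D=\partial_t+\dot\Phi\,\partial_\vt .
\end{equation}
For later use we multiply $F^{[k]}$ by $\lambda^{|k|}$, where $\lambda$ ranges in a complex disc of radius slightly larger than one. The equation of interest has $\lambda=1$.

In Case I the domain of $t$ is the wedge
\[
\cT=\{\Re t\le0,\ |\Im t|\le\pi/2-L/\omega+|\Re t|\},
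\]
where $L$ is a large constant. In Case II it is a trapezoid $\cT$, symmetric about the real axis, with two vertical sides and with oblique sides whose slope stays away from zero. It lies in a fixed compact subset of $|\Im t|<\sigma$. We call it \emph{regular} if $u^0$ is holomorphic and bounded on it. We call it \emph{singular} if its short side joins $\bar t_0+iL/\omega$ to $t_0-iL/\omega$, where $t_0$ is a pole of $u^0$, and $u^0$ is holomorphic on $\cT$ and bounded outside neighborhoods of $t_0$ and $\bar t_0$.

Put $d\equiv1$ on regular domains and $d(t)=\min\{1,|t-t_0|,|t-\bar t_0|\}$ on the others. Then $\omega d\ge cL$ and $|\dot\Phi-\omega|\le C/d$. Here and below $c$ and $C$ are positive constants, independent of $\omega$ and $\lambda$ and uniform for $\psi^0$ in compact families. Until $L$ is fixed, they are also independent of $L$. For a small $\varrho>0$ define
\[
\|g\|_p=\sum_ke^{\varrho|k|}\sup_t\,d^{\,p-\iota_k}|g^{[k]}| ,
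\]
where $\iota_k=1$ for odd $k$ in Case II, and $\iota_k=0$ otherwise. We decrease $\varrho$ without mention when we differentiate or translate in $\vt$. We have $\|gh\|_{p+p'}\le\|g\|_p\|h\|_{p'}$. In Case II, $|m_1-m_2|\le2$ on $\Xi$, and $|m_1-m_2|=1$ when $m_1+m_2$ is odd. So, in both cases, $F$ and its first two $\xi$-derivatives are bounded in $\|\cdot\|_2$ when $\|\xi\|_0\le1$.

\subsection{Existence and comparison}

\begin{lemma}\label{exist}
In Case II fix a real point $t_1\in\cT$ and a constant $C_0$. For large $L$, large $\omega$ and $\dat\in\mathbb C^4$ with $|\dat|\le C_0\omega^{-2}$, equation \eqref{xi} has a solution on $\cT$ with $(\xi^{[0]},\dot\xi^{[0]})(t_1)=\dat$ and
\begin{equation}\label{bound}
\|\xi\|_2+\omega^{-1}\|D\xi\|_2+\|\dot\xi^{[0]}\|_3\le C\omega^{-2}.
\end{equation}
It is holomorphic in $(t,\dat,\lambda)$, continuous in the reference and real for real arguments. At $t=t_1$ we have $\partial_\dat(\xi,D\xi)=\mathrm{Id}+O(1/\omega)$. In Case I there is a solution with $\xi^{[0]}(0)=0$ that satisfies \eqref{bound} and is holomorphic and real in the same sense.
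\end{lemma}

\begin{proof}
For $g$ with zero mean put
\[
(\mathcal Kg)^{[k]}(t)=\int^te^{-ik(\Phi(t)-\Phi(t'))}g^{[k]}(t')\,dt' ,
\]
so that $D\mathcal Kg=g$. For $k>0$ the path is the straight line from the highest vertex of $\cT$, or from $\infty\, e^{3\pi i/4}$ in Case I. For $k<0$ it starts at the conjugate point. The slopes of these paths are bounded below and $|\dot\Phi-\omega|\le C\omega/L$, so the kernel is at most $e^{-c|k|\omega|t-t'|}$. Also $|\log d(t)-\log d(t')|\le C\omega|t-t'|/L$. Therefore $\|\mathcal Kg\|_p\le C\omega^{-1}\|g\|_p$ for $0\le p\le4$.

Next we solve $\ddot y-Ay=g(t)$, where $A=\partial_\xi F^{[0]}(t,0)$. In Case II, $A=\operatorname{diag}(0,-\kappa\rho^5\cosh u^0)$ in the coordinates $(\phi,\psi)$. In both cases the nonzero entry is $2(t-t_0)^{-2}+O(1/d)$ near the pole. Iteration from $(t-t_0)^2$ and reduction of order give a basis of solutions of sizes $d^2$ and $d^{-1}$, with derivatives of sizes $d$ and $d^{-2}$. The domain is seen from the pole under an angle smaller than $\pi$. Hence $\int d^{-p}|dt'|\le Cd(t)^{1-p}$ for $p>1$, along bounded segments from a real point to $t$. By variation of constants, the solution $y=\mathcal Gg$ with zero data at $t_1$ satisfies
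\[
\|y\|_2+\|\dot y\|_3\le C\|g\|_4 .
\]
In Case I we take instead $\mathcal Gg=y_2\int_{-\infty}^ty_1g-y_1\int_0^ty_2g$, with $y_1=1/\cosh t$ and $y_2=(\sinh t+t/\cosh t)/2$. It vanishes at $0$ and is bounded at infinity. It obeys the same estimate, since near the poles it differs from the solution with zero data by $O(\|g\|_4/d)$.

Write $\xi=\bar\xi+\tilde\xi$ with $\bar\xi=\xi^{[0]}$. Let $y_\dat$ be the homogeneous solution with data $\dat$, and $y_\dat=0$ in Case I. It suffices to solve
\[
\tilde\xi=\mathcal K^2\big(F(\xi)-F(\xi)^{[0]}\big),\qquad
\bar\xi=y_\dat+\mathcal G\big(F(\xi)^{[0]}-F(0)^{[0]}-A\bar\xi\big).
\]
The argument of $\mathcal G$ has $\|\cdot\|_4\le C\|\tilde\xi\|_2+C\|\xi\|_0\|\xi\|_2$, and $\|\xi\|_0\le C(\omega/L)^2\|\xi\|_2$. So a set $\|\tilde\xi\|_2\le C_1\omega^{-2}$, $\|\bar\xi\|_2\le C_2\omega^{-2}$ is mapped into itself when $L$ is large. The Lipschitz constants in $\|\cdot\|_2$ are $O(L^{-2})$, except that of the second map with respect to $\tilde\xi$, which is $O(1)$. We get a contraction in the norm $\|\bar\xi\|_2+L\|\tilde\xi\|_2$, and \eqref{bound} follows. Finally $\|\partial_\dat\xi\|_2\le C$, so $\|\partial_\dat F(\xi)\|_4\le C$ and $\|\partial_\dat(\tilde\xi,D\tilde\xi)\|_4\le C/\omega$.
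\end{proof}

\begin{lemma}\label{compare}
Let $0<\gamma<1$. Let $\xi^\pm$ solve \eqref{xi} and satisfy \eqref{bound} on a segment $\{t_1+iy:|y|\le h\}$, with $t_1$ real, on which $\omega d$ is large enough in terms of $\gamma$. Suppose that their means have the same Cauchy data at $t_1$. Then $\delta=\xi^+-\xi^-$ satisfies
\[
\|\varpi\delta\|_0+\omega^{-1}\|\varpi D\delta\|_0\le C,\qquad\varpi=e^{\gamma\omega(h-|y|)} .
\]
\end{lemma}

\begin{proof}
Let $L'=\min\omega d$. We have $D^2\delta=\tilde A\delta$ with $\|\tilde A\|_0\le C(\omega/L')^2$. Integrate twice, starting at the top for the modes $k>0$, at the bottom for $k<0$ and at $t_1$ for $k=0$. For $k\ne0$ the kernel decays at the rate $|k|\omega(1-O(1/L'))$, while the weights vary at a rate at most $\omega(\gamma+O(1/L'))$. For $k=0$ we integrate in the direction in which $1/\varpi$ grows. So each integration gains a factor $C_\gamma/\omega$. The boundary terms are bounded by \eqref{bound}. This gives $\|\varpi\delta\|_0\le C+C_\gamma L'^{-2}\|\varpi\delta\|_0$, and a single integration then bounds $D\delta$.
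\end{proof}

From now on $L$ is fixed, so large that Lemma \ref{compare} holds with $\gamma=3/4$. Consider the segment from $\bar t_0+iL/\omega$ to $t_0-iL/\omega$. Let $\xi^-$ and $\xi^+$ be solutions given by Lemma \ref{exist} on domains to its left and to its right, whose means have the same Cauchy data at $t_1=\Re t_0$. We parametrize the upper half of the segment by
\[
s=i\omega(t-t_0)\in[L,\omega\Im t_0].
\]
A quantity is called \emph{negligible} if it is $O(\omega^Ce^{-\frac32\omega\Im t_0})$. Terms quadratic in $\delta$ are negligible at $t_1$.

Take $\lambda=1$. Let $Z^\pm$ be the pair formed by position and velocity. Let $\Omega$ be the symplectic form, $\Omega((x,\dot x),(y,\dot y))=\sum\cC_j(x_j\dot y_j-\dot x_jy_j)$ in Case II and $x\dot y-\dot xy$ in Case I. Put $Y=\partial_tZ^-$ in Case I and $Y=\partial_\chi Z^-$ in Case II, and define
\[
W(t,\vt)=\Omega(Y,Z^+-Z^-).
\]

\begin{lemma}\label{wron}
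Let $p=3$ in Case I and $p=2$ in Case II. On the upper half of the segment,
\begin{equation}\label{DW}
\|e^{3s/2}DW\|_p\le C,\qquad\Big\|e^{3s/2}\sum_{k\ge2}W^{[k]}e^{ik\vt}\Big\|_0\le C\omega^{p-1}.
\end{equation}
In particular, at $t_1$ the function $W-W^{[0]}-2\Re(W^{[1]}e^{i\vt})$ and its $\vt$-derivative are negligible.
\end{lemma}

\begin{proof}
The vector $Y$ solves the variational equation. Hence $DW$ is the product of its position component, which is bounded in $\|\cdot\|_{p-2}$, with $F(\xi^+)-F(\xi^-)-\partial_\xi F(\xi^-)\delta$. Lemma \ref{compare} gives the first bound. For the second we integrate from the top, where $\|W\|_0\le C\omega^{p-1}$, and use that the kernels with $k\ge2$ decay faster than $e^{-7s/4}$. At $t_1$ the negative modes are the conjugates of the positive ones.
\end{proof}

\section{The inner equations}\label{sec:inner}

Now we let $\omega\to\infty$ near the pole. The main result of this section is Lemma \ref{pos}, from which both of our exponentially small lower bounds will follow.

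\subsection{Passage to the limit}

Take $\xi^\pm$ as above, for all $\lambda$, along a sequence $\omega\to\infty$ on which $\psi^0$ converges. In the variable $s$ their domains eventually cover each compact part of the sectors
\[
\Sigma^\pm=\{s:\ 0\le\pm\arg(s-L)\le\alpha\},
\]
for some $\alpha\in(\pi/2,\pi)$. The operator $D/(i\omega)$ tends to
\[
\nabla=\partial_s-i(1+\nu/s)\partial_\vt ,
\]
where we set $\nu=0$ in Case I. Put $U=-i\xi$ in Case I and $U=(i\xi_1,-i\xi_2)$ in Case II. By \eqref{bound}, \eqref{xi} and Ascoli's theorem, a subsequence converges locally uniformly, together with $DU/(i\omega)$. The limits $U^\pm(s,\vt,\lambda)$ are holomorphic, and $U^\pm,\nabla U^\pm=O(s^{-2})$.

Since $e^{u^0/2}\sim i\omega/(q_0s)$, the limit equation in Case I is
\begin{equation}\label{in1}
\nabla^2U=\frac{2}{s^2}\Big(e^U-1+e^U\sum_{k\ne0}\lambda^{|k|}g_{-k}e^{ik\vt}\Big).
\end{equation}
In Case II the odd modes of $\xi$ are $O(1/(\omega|s|))$, so $U^\pm$ has only even modes. Only $m=(1,-1),(2,0),(0,-2)$ contribute, and $q_0^2=-\kappa\rho(t_0)^5/4$. With $A_1=8\Lambda^2_0/\kappa$ and $A_2=8\Lambda^0_2/\kappa$ we get
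\begin{equation}\label{in2}
\begin{aligned}
\cC_1\nabla^2U_1&=s^{-2}\big(2\cC_1\cC_2(e^{U_1+U_2}-1)+\lambda^2A_1e^{2U_1+2i\vt}\big),\\
\cC_2\nabla^2U_2&=s^{-2}\big(2\cC_1\cC_2(e^{U_1+U_2}-1)+\lambda^2A_2e^{2U_2-2i\vt}\big).
\end{aligned}
\end{equation}

Let $k_0=1$ in Case I and $k_0=2$ in Case II. For real $s$, the difference $\Delta=U^+-U^-$ satisfies
\begin{equation}\label{decay}
\Delta,\ \nabla\Delta=O(e^{-\gamma s})\qquad\text{for every }\gamma<k_0,
\end{equation}
uniformly in $\lambda$. Indeed, Lemma \ref{compare} gives this for $\gamma=3/4$, and $\nabla^2\Delta=O(s^{-2})\Delta$. Repeat the proof of that lemma on a half-line $s\ge L'$ with the weight $\min\{e^{\gamma s},ne^{s/2}\}$. The modes $k\ge k_0$ are integrated from $L'$ and the modes $k\le0$ from infinity. For large $L'$ the resulting bound is independent of $n$, and we let $n\to\infty$.

\subsection{Positivity}

Let $g=(g^-,g^+)$ be a pair of holomorphic functions of polynomial growth on $\Sigma^-$ and $\Sigma^+$ whose difference decays as in \eqref{decay}. Let $\Gamma_R^\pm$ be the ray from $R$ in the direction $e^{\pm i\alpha}$. For $0<\zeta<k_0$ define the Borel transform $\cB g$ by
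\begin{align}
2\pi i\,\cB g(\zeta)&=\lim_{R\to\infty}\Big(\int_{\Gamma_R^+}g^+e^{s\zeta}ds-\int_{\Gamma_R^-}g^-e^{s\zeta}ds\Big)\label{B1}\\
&=\int_{\Gamma_L^+}g^+e^{s\zeta}ds-\int_{\Gamma_L^-}g^-e^{s\zeta}ds-\int_L^\infty(g^+-g^-)e^{s\zeta}ds.\label{B2}
\end{align}

\begin{lemma}\label{pos}
The limits $U^\pm$ do not depend on the subsequence. Let $\lambda=1$. In Case I,
\[
\cB U^{[1]}(\zeta)\ge\frac{2g_{-1}\zeta}{(1-\zeta)^2},\qquad0<\zeta<1 .
\]
In Case II,
\[
\Theta_1:=\cB\big(s^{\nu-1}(e^{U_1})^{[0]}\big)(1)\ge\frac1{\Gamma(1-\nu)},\qquad
\Theta_2:=\cB\big(s^{\nu-1}(e^{U_2})^{[2]}\big)(1)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{decay} and \eqref{B2}, these transforms are holomorphic in $\lambda$ on a disc of radius larger than one. We show that their Taylor coefficients are nonnegative.

For $\lambda=0$ the construction gives a function $U$ independent of $\vt$. Integrating its equation twice from infinity shows that $\sup_{s\ge R}s^2|U|$ is at most $1/3+o(1)$ times itself as $R\to\infty$. So $U=0$ for $\lambda=0$. Write
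\[
U=\sum_{n\ge1}\sum_{k\in k_0\mathbb Z}\lambda^ns^{-\nu k}e^{ik\vt}U_{n,k}(s).
\]
Equations \eqref{in1} and \eqref{in2} give
\begin{equation}\label{rec}
(\partial_s+k)^2U_{n,k}=2s^{-2}\Pi U_{n,k}+G_{n,k},
\end{equation}
where $\Pi=1$ in Case I and $\Pi=\left(\begin{smallmatrix}\cC_2&\cC_2\\ \cC_1&\cC_1\end{smallmatrix}\right)$ in Case II. The term $G_{n,k}$ is a combination, with nonnegative coefficients, of products of one negative power $s^{-2}$ or $s^{-2\pm2\nu}$ with components of the $U_{n',k'}$, $n'<n$. The homogeneous solutions are $e^{-ks}$ times combinations of $s^{-1},1,s,s^2$. So \eqref{rec} has at most one solution on $\Sigma^\pm$ that grows polynomially and, if $k=0$, is $O(s^{-2})$. This proves the first claim, and also that $U_{n,k}=0$ for $|k|>n$.

Fix $\alpha'\in(\alpha-\pi/2,\pi/2)$. Let $\mathcal P$ be the class of functions $\hat g$ with the following properties. They are holomorphic on $\{\Re\zeta>0\}\setminus[k_0,\infty)$ and nonnegative on $(0,k_0)$. They are $O(|\zeta|^{p-1})$ at the origin for some \emph{order} $p>0$. They grow polynomially on the rays $\arg\zeta=\pm\alpha'$. To $\hat g$ we associate the pair
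\[
g^\pm(s)=\int_0^{\infty e^{\mp i\alpha'}}\hat g(\zeta)e^{-s\zeta}d\zeta .
\]
The class is closed under convolution, which corresponds to the product and adds the orders. It contains $\zeta^{p-1}/\Gamma(p)$, which corresponds to $s^{-p}$. Moreover $\cB g=\hat g$ on $(0,k_0)$. Indeed, by Fubini's theorem the expression under the limit in \eqref{B1} is the integral of $\hat g(\zeta')e^{R(\zeta-\zeta')}/(\zeta'-\zeta)$ over the boundary of the sector $|\arg\zeta'|\le\alpha'$. Moving the contour past $\zeta$ gives $2\pi i\hat g(\zeta)+o(1)$.

We claim that $U_{n,k}$ comes from a vector $\hat U_{n,k}$ with components in $\mathcal P$, of order at least $2-\nu k$. By induction this holds for $G_{n,k}$. The order of $\hat G_{n,0}$ is at least $4$, because each of its terms contains a factor $U_{n',k'}$. We solve
\[
\hat U_{n,k}=(k-\zeta)^{-2}\big(2\zeta*\Pi\hat U_{n,k}+\hat G_{n,k}\big)
\]
by successive approximations, all of which are nonnegative on $(0,k_0)$. For $k\ne0$ this is a Volterra equation. Its kernel is $O(1/(1+|\zeta|))$ on the two rays, so Gronwall's inequality gives polynomial growth. For $k=0$ we use that $2\zeta^{-2}(\zeta*\zeta)=\zeta/3$. On each ray the operator therefore contracts by $1/3$ the functions bounded by $|\zeta|$ times a given increasing function of $|\zeta|$. The claim follows from uniqueness in \eqref{rec}.

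Thus all Taylor coefficients in $\lambda$ of the three transforms are nonnegative. In Case I we keep the first approximation to $\hat U_{1,1}$. In Case II we keep the coefficient of $\lambda^0$.
\end{proof}

\section{Homoclinic orbits of the averaged model}\label{sec:hom}

Let $P$ be the period map of the pendulum in \eqref{av}, acting on $z=(\psi\bmod2\pi,\dot\psi)$ at $t=0$. In this section we find two transverse homoclinic orbits of $P$ and describe their singularities. Fix an integer $N$, write $z=(\eta,N+v)$, and put $\eps=\sqrt{\kappa\rho_N}$.

\begin{proposition}\label{hom}
For all small $\kappa>0$, the map $P$ has a hyperbolic fixed point $z_*$ near $(\pi,N)$, whose multiplier $\mu>1$ tends to $1$ as $\kappa\to0$. It has two transverse homoclinic points $z^\pm$ on the line $\eta=0$, whose iterates satisfy
\begin{equation}\label{iter}
\eta_n=\pm\eta^0(2\pi\eps n)+O(\eps^2),\qquad v_n=\pm\eps\dot\eta^0(2\pi\eps n)+O(\eps^2).
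\end{equation}
\end{proposition}

\begin{proof}
Put $\psi=Nt+\eta$ and use $\eps t$ as the new time. We obtain \eqref{pend} with $g_k=\rho_{k-N}/\rho_N$ and $\omega=1/\eps$. The change $\eta\to-\eta$ replaces $g_k$ by $g_{-k}$, so it is enough to find $z^+$. The averaging theorem gives the hyperbolic periodic solution. It also shows that solutions staying close to it in the past lie on its unstable manifold.

Take $\xi^-$ from Lemma \ref{exist}. By reversibility $\xi^+(t,\vt)=-\xi^-(-t,-\vt)$ is a solution on the reflected wedge, and the two means have the same Cauchy data at $0$. The curves $t\mapsto Z^-(t,\vt)$ and $t\mapsto Z^+(t,\vt)$ are the unstable and stable curves on the section of phase $\vt$. The flow extends them to real $|t|\le1$, with derivatives bounded by powers of $\omega$.

Let $\vt_*\in\{0,\pi\}$. At $(0,\vt_*)$ we have $2\eta^-=-\delta$ and $\partial_t\eta^-=2+O(1/\omega)$. Hence $\eta^-(t_*,\vt_*)=0$ for some $t_*=O(e^{-3\pi\omega/8})$, and $Z^-(t_*,\vt_*)=Z^+(-t_*,\vt_*)$ is a homoclinic point. For $\vt_*=0$ this defines $z^+$, and \eqref{iter} follows from \eqref{bound}. Up to negligible terms, Taylor's formula gives $Z^+-Z^-=2t_*\partial_tZ^-$ at $(0,\vt_*)$, and then
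\[
W(0,\vt_*)=0,\qquad
\Omega\big(\partial_tZ^-(t_*,\vt_*),\partial_tZ^+(-t_*,\vt_*)\big)=\partial_tW(0,\vt_*)=-\omega\,\partial_\vt W(0,\vt_*).
\]

Suppose that $z^+$ is a tangency for a sequence $\omega\to\infty$. Then $W(0,0)$, $W(0,\pi)$ and $\partial_\vt W(0,0)$ are negligible. By Lemma \ref{wron}, all of $W(0,\cdot)$ is negligible. The limit of $\omega^{-2}W$ is $E\nabla\Delta-\Delta\nabla E$, where $E=-2/s+\partial_sU^-$. Integrate the modes $k\le1$ of $DW$ from $t=0$. Their initial values contribute nothing in the limit, and \eqref{DW} yields
\[
E\nabla\Delta-\Delta\nabla E=O(e^{-3s/2}).
\]
Since $E=-2/s+O(s^{-2})$, we have $\nabla(\Delta/E)=O(s^2e^{-3s/2})$ for large $s$. Integrating the modes $k\ge1$ from a finite point and the others from infinity, we find $\Delta=O(e^{-s})$. Now \eqref{B2} gives $\cB U^{[1]}(\zeta)=O(1/(1-\zeta))$ as $\zeta\to1$. This contradicts Lemma \ref{pos}.
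\end{proof}

Let $K_0$ be the compact set formed by $z_*$ and the orbits of $z^+$ and $z^-$. Contributions of several singularities of equal height could cancel for some values of the spin. The next result, proved in Appendix \ref{app:low}, excludes this. It is the reason for working at a resonance of high order.

\begin{proposition}\label{low}
There is $N=N(e)$ such that the following holds for small $\kappa$. There are numbers $b<b'<\sigma$, with $\sigma-b=O(\kappa^2)$, and disjoint neighborhoods $\cN_0$ of $K_0\setminus\{z^+\}$ and $\cN_1$ of $z^+$ with the properties below. Here $\mathcal R=\{|\Re t|\le\pi,\ |\Im t|\le b'\}$, and $\psi$ is the solution with initial value $z$.
\begin{enumerate}
\item[i)] For $z\in\cN_0$, $\psi$ is holomorphic and uniformly bounded on $\mathcal R$.
\item[ii)] For $z\in\cN_1$, $-i\psi$ has a pole $t_0(z)$, analytic in $z$, with $t_0(z^+)=ib$. It is holomorphic on $\mathcal R$ outside the vertical slits above $t_0$ and below $\bar t_0$, with estimates uniform in $z$.
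\item[iii)] The derivative of $\Re t_0$ along the unstable curve at $z^+$ is not zero.
\end{enumerate}
\end{proposition}

From now on $N$ and all parameters of the model are fixed, with $\kappa$ so small that Propositions \ref{hom} and \ref{low} hold and $\mu\le9/8$. These requirements involve only $e$, and they define $\kappa_0(e)$. Constants may now depend on all the parameters.

\section{The jump of the adiabatic invariant}\label{sec:jump}

We return to the complete model. The main result of this section is Proposition \ref{jump}, which gives the change of the adiabatic invariant during one orbital period.

Let $I=\dot\phi$ be large and $\dot\psi$ bounded. We perform two standard averaging steps in $\phi$. The first generating function is $O(I^{-1})$ and depends on the momenta only through $I$. It leaves a remainder $O(I^{-1})$ whose mean is $O(I^{-2})$. The second generating function is $O(I^{-2})$. Together they change positions by $O(I^{-2})$ and velocities by $O(I^{-1})$, and the new vector field differs from \eqref{av} by $O(I^{-2})$ in $C^1$. In these \emph{averaged coordinates}, with the angles lifted to $\mathbb R$, the period map is
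\begin{equation}\label{map}
(z,\phi,I)\longmapsto(P(z),\phi+2\pi I,I)+O_{C^1}(I^{-2}).
\end{equation}
Let $(z_n,\phi_n,I_n)$ be the averaged coordinates of a solution at $t=2\pi n$. Put $\tilde\phi_n=\phi_n-2\pi\cC_2l_n$, where $l_n$ is the integer nearest to $\psi_n/2\pi$. This is the value of $\phi_n$ after replacing $x_2$ by $x_2-2\pi l_n$. We shrink $\cN_0$ and $\cN_1$ when necessary.

\begin{proposition}\label{jump}
There are $b_1>b$, $I_*$ and a complex number $M\ne0$ with the following property. Consider a solution with $z_0\in\cN_0$. As long as $z_n\in\cN_0\cup\cN_1$ and $I_n\ge I_*$, one can define numbers $J_n=I_n+O(I_n^{-2})$ such that
\begin{equation}\label{quiet}
|J_{n+1}-J_n|\le e^{-b_1I_n}\qquad\text{if }z_n\in\cN_0,
\end{equation}
and, if $z_n\in\cN_1$,
\begin{equation}\label{kick}
J_{n+1}-J_n=I_n^{-\nu}e^{-I_n\Im t_0(z_n)}\Big(\Re\big(Me^{i(\tilde\phi_n+I_n\Re t_0(z_n))}\big)+o(1)\Big).
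\end{equation}
The term $o(1)$ tends to zero uniformly as $I_n\to\infty$ and $z_n\to z^+$.
\end{proposition}

\begin{proof}
\emph{Step 1: the families.} On each interval $|t-2\pi n|\le\pi$ we realize the solution as the member $\chi=0$ of a family \eqref{family} given by Lemma \ref{exist}. If $z_n\in\cN_0$ we use one regular trapezoid, with half-heights $b'$ on the left and $b''=(b+b')/2$ on the right. If $z_n\in\cN_1$ we use two singular trapezoids, with the same reference, a common short side and long sides of half-height $b'$. The action of a family,
\[
J=\frac1{2\pi}\int_0^{2\pi}\sum_j\cC_j\dot x_j\,\partial_\chi x_j\,d\chi=\omega+O(\omega^{-2}),
\]
is independent of time, by Poincar\'e's integral invariant. Let $J_n$ be the action of the family used at the beginning of the $n$-th interval.

We have $x-x^0=O(\omega^{-2})$ on the real interval. Two solutions of \eqref{av} whose positions are that close on an interval also have velocities that close. So the Cauchy data of the reference agree with the averaged coordinates up to $O(\omega^{-2})$. In particular, Proposition \ref{low} applies to the reference.

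To start, take $\dat=0$. The data of the member $\chi=0$ depend continuously on those of the reference and differ from them by $O(1/\omega)$. Brouwer's theorem gives a reference for which this member is our solution.

\emph{Step 2: from one interval to the next.} Let $t_1$ be the common endpoint. The new reference $x^1$ is the solution of \eqref{av} with the Cauchy data of $x^0+\xi^{[0]}$ at $t_1$. Relative to it, the old family is described by $x^0-x^1+\xi(t,\vt+\Phi^0-\Phi^1)$. On the vertical segment of half-height $b''$ this function satisfies \eqref{bound}, and its mean has zero data at $t_1$. Construct the new family with $\dat=0$, and choose $\gamma<1$ with $\gamma b''>b$. By Lemma \ref{compare}, the two circles at $t_1$ differ by $O(\omega e^{-\gamma b''\omega})$ in $C^1$. Since $\partial_\dat(\xi,D\xi)$ is close to the identity, a real change of $\dat$ of this size makes the two members $\chi=0$ coincide. The action changes by $O(\omega^Ce^{-\gamma b''\omega})$. Each family is constructed afresh, so the constants do not accumulate. This proves \eqref{quiet} for $b<b_1<\gamma b''$.

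\emph{Step 3: crossing under the pole.} Let $z_n\in\cN_1$. Translate $t$ and $x_2$ so that $n=0$ and $l_n=0$, and put $t_1=\Re t_0$. Let $\xi^-$ be the family on the left. Let $\xi^+$ be the family on the right whose mean has the same data $\dat$ at $t_1$. As in Step 2, we then change $\dat$ by $\dat'=O(\omega e^{-\frac34\omega\Im t_0})$ so that the members $\chi=0$ coincide. Up to negligible terms, the change of the action is its first variation, which is the mean over $\chi$ of
\[
\Omega\big(\partial_\chi Z^-,Z^+_{\dat+\dat'}-Z^-\big)=W+\Omega(\partial_\chi Z^+,\partial_\dat Z^+)\,\dat'+\text{negligible}.
\]
The left side vanishes at $\chi=0$. The coefficient of $\dat'$ is annihilated by $D$ and is bounded by a power of $\omega$ on the short side. So its nonzero modes are $O(\omega^Ce^{-\frac34\omega\Im t_0})$ at $t_1$, and the term with $\dat'$ is independent of $\chi$ up to a negligible error. By Lemma \ref{wron}, the action changes by
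\begin{equation}\label{dJ}
-2\Re\big(W^{[1]}e^{i\Phi}\big)(t_1)+\text{negligible}.
\end{equation}

On the upper half of the short side,
\begin{equation}\label{phase}
e^{i\Phi}=e^{i\phi^0(t_0)}e^s\,e^{-\nu u^0/2-2if}=e^{i\phi^0(t_0)}e^s\,c_0\,(s/\omega)^\nu\big(1+O(s/\omega)\big),
\end{equation}
where $c_0\ne0$ depends continuously on $\psi^0$. Since the mode is odd, \eqref{DW} gives $|(DW)^{[1]}|\le C\omega s^{-1}e^{-3s/2}$. Integrating $\frac{d}{dt}(W^{[1]}e^{i\Phi})=(DW)^{[1]}e^{i\Phi}$ we obtain, for every fixed $s\ge L$,
\begin{equation}\label{transport}
\omega^\nu e^{-i\phi^0(t_0)}\big(W^{[1]}e^{i\Phi}\big)(t_1)=(c_0+o(1))\,s^\nu e^sW^{[1]}(s)+O(e^{-s/3}).
\end{equation}

\emph{Step 4: the constant.} Take any sequence with $\omega\to\infty$ and $z_n\to z^+$, and pass to the limit as in Section \ref{sec:inner}. By \eqref{bound} we may assume that the odd part of $\omega(i\xi_1^\pm,-i\xi_2^\pm)$ also converges, to a function $V^\pm=O(1/s)$. The terms $m=(1,0)$ and $m=(0,-1)$ now contribute. We find that $V$ solves the linearization of \eqref{in2} at $U$, with the term $\partial H/\partial U_j$ added to the $j$-th right side, where
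\[
H=s^{-1}\big(B_1e^{U_1+i\vt}+B_2e^{U_2-i\vt}\big),\qquad B_1=\frac{i\beta_{(1,0)}(ib)}{q_0},\quad B_2=\frac{i\beta_{(0,1)}(ib)}{q_0}.
\]
The vector $E=(i,-i)+\partial_\vt U$ solves the homogeneous linearized equation. Hence the functions
\[
R^\pm=\sum_j\cC_j\big(E_j^\pm\nabla V_j^\pm-V_j^\pm\nabla E_j^\pm\big)
\]
satisfy $\nabla R^\pm=\partial_\vt H^\pm$, where $H^\pm(s,\vt)$ is $H$ evaluated along $U^\pm$. For the first mode this gives
\[
s^\nu e^s(R^\pm)^{[1]}(s)=-i\int_{\Gamma_s^\pm}s'^{\,\nu}e^{s'}(H^\pm)^{[1]}(s')\,ds'.
\]
By \eqref{decay} with $k_0=2$, the limit of $W^{[1]}$ is $-i(R^+-R^-)^{[1]}+O(e^{-3s/2})$. So \eqref{B1} yields
\[
\lim_{s\to\infty}\ \lim_{\omega\to\infty}s^\nu e^sW^{[1]}=-2\pi i\,(B_1\Theta_1+B_2\Theta_2).
\]
Since $\rho(ib)>0$, the numbers $B_1$ and $B_2$ have the same argument. By Lemma \ref{pos} this limit is nonzero and independent of the sequence. Finally $\phi^0(t_0)=\tilde\phi_n+I_nt_0(z_n)+O(1/I_n)$. Now \eqref{dJ}, \eqref{transport} and Step 2 give \eqref{kick} with $M=4\pi i\,c_0(B_1\Theta_1+B_2\Theta_2)$, where $c_0$ is evaluated at $z^+$.
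\end{proof}

\section{Unbounded solutions}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{main}
Let $e\in(0,1)$ and $0<\kappa<\kappa_0(e)$, the other positive parameters of \eqref{model} being arbitrary. Let $N=N(e)$ and $b=b(e,\kappa)=\sigma-O(\kappa^2)$ be as in Proposition \ref{low}.
\begin{enumerate}
\item[i)] There is a solution such that, as $t\to+\infty$,
\[
\dot\theta_j(t)=\frac{\log t}{2b}+O(\log\log t),\qquad j=1,2 .
\]
\item[ii)] There is $\cS_*$ such that for every sequence $\cS_1,\cS_2,\dots$ in $[\cS_*,\infty)$ there are a solution and times $t_1<t_2<\cdots$ with $|\cS(t_k)-\cS_k|\le1$ for all $k$.
\end{enumerate}
All these solutions satisfy $\dot\theta_2-\dot\theta_1=N/2+O(\sqrt\kappa)$ for $t\ge0$, with a constant that depends only on $e$.
\end{theorem}

\subsection{Itineraries}

We recall some standard facts, see \cite{KH}. The maximal invariant set $K$ of $P$ in a small neighborhood of $K_0$ is hyperbolic. Take a finite or infinite sequence of integers
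\[
T_1<T_1+m_1<T_2<T_2+m_2<\cdots
\]
with large gaps, which we call an \emph{itinerary}. There is a unique orbit $(\hat z_n)$ in $K$ that is near $z^+$ exactly at the times $T_j$ and near $z^-$ exactly at the times $T_j+m_j$. There is $\mu_1>1$, which we take close to $1$, such that orbits whose itineraries agree on $[n-k,n+k]$ are $O(\mu_1^{-k})$ close at time $n$.

Let $z^{(m)}$ be the point at time $0$ for the itinerary $0<m$. It lies on the unstable curve near $z^+$, and $P^mz^{(m)}$ lies on the stable curve near $z^-$. A planar saddle is $C^1$ linearizable \cite{Har}, and both homoclinic points are transverse. Hence $z^{(m)}=z^++\mu^{-m}(\mathsf v+o(1))$, where $\mathsf v\ne0$ is tangent to the unstable curve. By Proposition \ref{low},
\begin{equation}\label{shift}
\Re t_0(z^{(m)})=\mu^{-m}(c_1+o(1)),\quad c_1\ne0,\qquad\Im t_0(z^{(m)})=b+O(\mu^{-m}).
\end{equation}

Multiply the remainder in \eqref{map} by a cutoff that vanishes for $I\le I_*/2$ and equals one for $I\ge I_*$. We call the result the \emph{modified map}.

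\begin{lemma}\label{shadow}
Let $I_*$ be large and fix $(\phi_0,I_0)$. To each itinerary with large $T_1$ there corresponds an orbit $X_n=(z_n,\phi_n,I_n)$, $n\ge0$, of the modified map with $|z_n-\hat z_n|\le C\max\{I_n,I_*\}^{-2}$. If two itineraries agree up to time $T$, then $|X_n-X_n'|\le C\mu_1^{n-T}$.
\end{lemma}

\begin{proof}
Lift $\hat z_0$ near a fixed lift of $z_*$, and put $y_n=z_n-\hat z_n$. The sequence $y$ determines $(\phi_n,I_n)$ recursively. We must solve $y_{n+1}-DP(\hat z_n)y_n=O(|y_n|^2)+O(\max\{I_n,I_*\}^{-2})$, and we require $y_0$ to lie in the unstable direction of $z_*$. By hyperbolicity the linear operator on the left has a bounded inverse on bounded sequences. The same is true with weights whose consecutive ratios are close to $1$. The Schauder--Tychonoff theorem gives a solution in the compact convex set $\{|y_n|\le CI_*^{-2}\}$. Since $|I_{n+1}-I_n|\le1$, we may then use the weight $\max\{I_n,I_*\}^2$, and the first estimate follows.

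For two itineraries use the norm $\|y\|=\sup\mu_1^{-n}|y_n|$. It is finite for all the sequences involved, since they grow at most polynomially. The lifts $\hat z$ and $\hat z'$ separate at most linearly after time $T$, so $\|\hat z-\hat z'\|\le C\mu_1^{-T}$. The linear part of the map in $(\phi,I)$ is unipotent. Subtracting the equations therefore gives
\[
\|(\phi,I)-(\phi',I')\|\le CI_*^{-2}\|X-X'\|,\qquad\|y-y'\|\le CI_*^{-2}\big(\|X-X'\|+\|\hat z-\hat z'\|\big).
\]
Hence $\|X-X'\|\le C\mu_1^{-T}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Below, $o(1)$ denotes quantities that are uniformly small when $I_*$ is large. Take $I_0\ge2I_*$, $\phi_0=0$ and $T_1=\lfloor I_0\rfloor$. We construct an itinerary by induction.

Suppose that it is known up to $T_j$. Apply Lemma \ref{shadow} to the finite itinerary that ends with $T_j$. Let $\phi^\circ_j$ and $I^\circ_j$ be the values of $\tilde\phi$ and $\max\{I,I_*\}$ at time $T_j$ on this provisional orbit. Choose a sign $\epsilon_j$, which may depend on $I^\circ_j$.

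As $m$ varies, those numbers $|c_1|I^\circ_j\mu^{-m}$ that lie in $[2\pi,5\pi]$ divide this interval into pieces shorter than $2\pi/3$, because $\mu\le9/8$. So one of them, with $m=m_j$, satisfies
\[
\epsilon_j\Re\big(M\exp i(\phi^\circ_j+c_1I^\circ_j\mu^{-m_j})\big)\ge|M|/2 .
\]
Note that $m_j=\log I^\circ_j/\log\mu+O(1)$. Put $T_{j+1}=T_j+\lfloor I^\circ_j\rfloor$. This completes the induction.

Consider the orbit of the infinite itinerary, as long as $I_n\ge I_*$. Its itinerary agrees with the $j$-th provisional one before time $T_j+m_j$. By Lemma \ref{shadow}, at time $T_j$ we have $\tilde\phi=\phi^\circ_j+o(1)$ and $I=I^\circ_j+o(1)$. By \eqref{map}, $I$ varies by $O(1/I)$ between consecutive times $T_j$. The gaps before $T_j$ and after $T_j+m_j$ exceed $I/2$, so $z_{T_j}=z^{(m_j)}+O(I^{-2})$. Then \eqref{shift} gives
\[
I\Re t_0(z_{T_j})=c_1I^\circ_j\mu^{-m_j}+o(1),\qquad I\Im t_0(z_{T_j})=bI+O(1).
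\]
We apply \eqref{kick} at time $T_j$ and \eqref{quiet} at the other times before $T_{j+1}$. The latter contribute $O(Ie^{-b_1I})$ in total. Writing $J=J_{T_j}$, we conclude that
\begin{equation}\label{step}
cJ^{-\nu}e^{-bJ}\le\epsilon_j\big(J_{T_{j+1}}-J_{T_j}\big)\le CJ^{-\nu}e^{-bJ}.
\end{equation}

For i) take every $\epsilon_j=1$. Then $J_{T_j}$ increases, the cutoff never acts, and the orbit comes from a solution of \eqref{model}. By \eqref{step}, the increment of $J^{1+\nu}e^{bJ}$ from $T_j$ to $T_{j+1}$ is comparable to $J$, and hence to $T_{j+1}-T_j$. So $J^{1+\nu}e^{bJ}$ is comparable to $T_j$ for large $j$, that is, $bJ=\log T_j+O(\log\log T_j)$. Since $2\dot\theta_1$ and $2\dot\theta_2$ equal $I+O(1)$, this proves i).

For ii) put $\cS_*=I_*$ and $I_0=2\cS_1$. If $\cS_k$ is the current target, take $\epsilon_j=1$ when $I^\circ_j\le2\cS_k$ and $\epsilon_j=-1$ otherwise. Pass to the next target after a step with $|I^\circ_j-2\cS_k|\le1$. Until this happens, $J_{T_j}$ moves towards $2\cS_k$ by steps that are small and bounded below. So each target is reached in finite time, and $I_n$ never drops below $2I_*-2$.

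The last assertion follows from \eqref{iter}, if $K$ is close enough to $K_0$ and $I_*$ is large enough.
\end{proof}

\subsection{Optimality of the rate}

Recall that $b\to\sigma$ as $\kappa\to0$. In this limit the constant in Theorem \ref{main} cannot be improved.

\begin{theorem}\label{sharp}
Let $e\in(0,1)$, $v_{\max}>0$ and $0<b_0<\sigma$. If $\kappa$ is small enough, every solution of \eqref{model} with $|\dot\theta_2-\dot\theta_1|\le v_{\max}$ for $t\ge0$ satisfies
\[
\limsup_{t\to+\infty}\frac{\dot\theta_j(t)}{\log t}\le\frac1{2b_0},\qquad j=1,2 .
\]
\end{theorem}

\begin{proof}
Take $b_0<b''<b'<\sigma$. For small $\kappa$, all real solutions of the pendulum in \eqref{av} with $|\psi(0)|\le\pi$ and $|\dot\psi(0)|\le2v_{\max}+1$ are holomorphic and bounded on $|\Re t|\le\pi$, $|\Im t|\le b'$. Steps 1 and 2 in the proof of Proposition \ref{jump} then apply with regular trapezoids only. They give $|J_{n+1}-J_n|\le e^{-b_0I_n}$ on every stretch of time on which $I_n\ge I_*$. So the increments of $e^{b_0J_n}$ are bounded there, and $b_0I_n\le\log n+O(1)$.
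\end{proof}

\section{Application to ellipsoids}\label{sec:app}

Let the bodies be homogeneous ellipsoids with principal moments $\mathcal A_j\le\mathcal B_j\le\cC_j$, and put $d_j=\mathcal B_j-\mathcal A_j$. By the formulas in \cite[Section 2.2]{Mis}, all the constants $\Lambda$ are positive when $d_1d_2\ne0$, and $\Lambda^1_{-1}=9d_1d_2/(16a^2)$. Since $d_j<\cC_j$,
\[
\kappa=\frac{9}{8a^2}\,\frac{d_1}{\cC_1}\,\frac{d_2}{\cC_2}<\frac9{8a^2}.
\]
This settles the boundedness problem for all wide binaries.

\begin{corollary}\label{cor}
For each $e\in[0,1)$ there is $a_0(e)$ such that the following holds for $a>a_0(e)$ and for arbitrary masses and shapes. The conservative spin-spin model has a solution with unbounded angular velocity if and only if $e\,d_1d_2\ne0$.
\end{corollary}

\begin{proof}
If $e\,d_1d_2\ne0$, apply Theorem \ref{main} with $a_0^2=9/(8\kappa_0)$. If $e=0$, the function $\frac12\sum\cC_j(\dot\theta_j-1)^2+\mathcal V$ is a first integral and bounds the velocities. If $d_2=0$, the potential does not depend on $\theta_2$. Then $\dot\theta_2$ is constant and $\theta_1$ solves a scalar equation with an analytic periodic potential. At large velocities, averaging and Moser's twist theorem give invariant curves that bound $\dot\theta_1$, as in \cite{Levi}. The case $d_1=0$ is symmetric.
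\end{proof}

\section{Discussion}

The spin-spin coupling is a small term of order $1/r^5$, but it changes the long-time behavior of the model. Without it all angular velocities are bounded. With it, however weak it is, an eccentric orbit can transfer an unlimited amount of angular momentum to the bodies. For weak coupling, our solutions reach the spin $\cS$ in a time of about $e^{2\sigma\cS}$. The exponent depends only on the eccentricity, through the singularity of Kepler's equation.

The result has some limits. We have not estimated $\kappa_0(e)$, so we make no claim about particular binaries. The threshold $\cS_*$ depends on the parameters, and we do not show that it stays bounded as they tend to zero. In particular, it remains open whether a solution can drift from the vicinity of the double synchronous resonance to infinity. It also remains open whether Corollary \ref{cor} holds for every $a$. Finally, unbounded growth belongs to the conservative Keplerian model, where the orbit acts as an infinite reservoir. With the linear tidal torques of \cite{Mis} acting on both bodies, all velocities are bounded.

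\appendix

\section{Stability of poles}

\begin{lemma}\label{pole}
Let $u$ solve \eqref{liou}, and put $w=e^{-u/2}$ and $h=\dot w^2-\alpha_1/2$. Suppose that the values $w_1,h_1$ at a point $t_1$ are small enough, in terms of bounds for $\alpha_1$, $1/\alpha_1$ and $\alpha_2$ on a fixed disc around $t_1$. Then $u$ has a pole $t_0=t_1+O(w_1)$, with a slit disc of radius $c|w_1|$. The pole depends holomorphically on the data at $t_1$ and continuously on $\alpha_1,\alpha_2$, and the estimates are locally uniform.
\end{lemma}

\begin{proof}
Use $w$ as the independent variable. With $q=\dot w=(h+\alpha_1/2)^{1/2}$ we have
\[
\frac{dt}{dw}=\frac1q,\qquad\frac{d}{dw}\Big(\frac h{w^2}\Big)=-\alpha_2w-\frac{\dot\alpha_1}{2qw^2}.
\]
Integrate along the circle $|w|=|w_1|$, for at most two turns in either direction, and then radially towards $0$. While $h$ is small we get $|h|\le|h_1||w/w_1|^2+C|w|$, so $h$ does remain small. Hence $t$ tends to a limit $t_0$, uniformly in the data, and $q=q_0+O(w)$. Since $q$ is close to $q_0$ throughout, the map $w\mapsto t$ can be inverted over a slit disc of radius $c|w_1|$.
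\end{proof}

\section{Location of the lowest pole}\label{app:low}

Here we prove Proposition \ref{low}. By reality it is enough to work in the upper half-plane. Let $\psi$ have initial value $(\eta,N+v)$, and put
\[
\ell=\big(\kappa c_*e^{N\sigma}/2\big)^2,\qquad t=i(\sigma-\ell y),\qquad u=-i\psi=N\sigma+\tilde u .
\]

\subsection{The limit equation}

For $|\Re t|\le\pi$ and $0\le\Im t\le\sigma$ we integrate along straight segments:
\[
u(t)=-i\eta-i(N+v)t-\kappa\int_0^t(t-t')\rho(t')^5\sinh u(t')\,dt'.
\]
Let $(\eta,v)$ range in a complex neighborhood of $[-\pi,\pi]\times\{0\}$. While the last term is bounded by $1$ we have $|\sinh u|\le Ce^{N\sigma}$, and then by \eqref{kepler} this term is $O(|y|^{-1/2})$. So the solution is holomorphic in the part of the rectangle where $|y|$ exceeds a constant independent of $N$ and $\kappa$. As $\kappa\to0$, dominated convergence shows that $\tilde u$ tends there to the solution of
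\begin{equation}\label{emden}
\tilde u''=y^{-5/2}\big(e^{\tilde u}-e^{-2N\sigma}e^{-\tilde u}\big),\qquad\tilde u(\infty)=\sigma v-i\eta .
\end{equation}

In the limit $N=\infty$ this solution is $\tilde u=\sigma v-i\eta+Q(e^{\sigma v-i\eta}y^{-1/2})$, where
\begin{equation}\label{Q}
(X^3Q')'=4X^2e^Q,\qquad Q(X)=\tfrac43X+\cdots .
\end{equation}
All Taylor coefficients of $Q$ are positive. The radius of convergence $r_0>0$ is finite. Otherwise $\tilde u=Q(y^{-1/2})\ge y^{-1/2}$ would exist for all $y>0$. But $\tilde u'<0$ and $\tilde u''\ge e^{\tilde u}$ for $y\le1$, which forces blow-up within a distance $Ce^{-\tilde u/2}$, and this is less than $y$ for small $y$. By Pringsheim's theorem $Q$ is singular at $r_0$, and so $Q(r)\to\infty$ as $r\uparrow r_0$. As $y\downarrow r_0^{-2}$ we have $\tilde u'^2/2=\int y^{-5/2}e^{\tilde u}d\tilde u\sim r_0^5e^{\tilde u}$. By Lemma \ref{pole} the singularity is a pole, and $e^{Q(r)}\le C(r_0-r)^{-2}$.

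There is no other singularity on the circle $|X|=r_0$. Indeed, on any other radius, positivity of the coefficients gives $\Re Q(X)\le Q(r)-c$ for $r=|X|\ge r_0/2$. Integrating \eqref{Q} twice we get $|Q(X)|\le e^{-c}Q(r)+C$. Hence $|e^{Q(X)}|\le C(r_0-r)^{-2e^{-c}}$. The exponent is less than $2$, so two more integrations show that $Q$ is bounded on this radius. Then $Q'$ is bounded too, and $Q$ continues across the circle.

Thus, for $N=\infty$, $v=0$ and $\eta\in[-\pi,\pi]$, the solution is holomorphic on the closed half-plane $\Re y\ge r_0^{-2}$, with one exception: the pole $y=r_0^{-2}$ for $\eta=0$.

\subsection{Comparison along the homoclinic orbits}

By compactness, continuous dependence and Lemma \ref{pole}, there are small $\bar\eta,\bar c>0$ for which the following holds when $N$ is large and then $\kappa$ and $v$ are small.
\begin{itemize}
\item For $|\eta|\ge\bar\eta$ the solution is holomorphic in the part $\Re y\ge r_0^{-2}-\bar c$ of the rectangle.
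\item For $|\eta|\le2\bar\eta$ it has a pole $y_0(\eta,v)$, and it is holomorphic in that region outside the horizontal slit to the left of $y_0$.
\item The function $y_0$ is as close as we like to $r_0^{-2}e^{2\sigma v-2i\eta}$ on a fixed complex neighborhood of the origin, and hence in $C^2$.
\end{itemize}
We fix such an $N$. Reversibility and reality give $y_0(-\eta,v)=\overline{y_0(\eta,v)}$. Therefore
\begin{equation}\label{concave}
\Re y_0(\eta,v)\le y_0(0,v)-c\eta^2,\qquad c\le\partial_vy_0(0,v)\le C .
\end{equation}

We claim that, among the points of $K_0$ with $|\eta|\le2\bar\eta$, the function $\Re y_0$ is maximal only at $z^+=(0,N+v_0)$. On the orbit of $z^-$ we have $v<0<v_0$ by \eqref{iter}, and \eqref{concave} applies. On the orbit of $z^+$, \eqref{iter} gives $c\eps|n|\le|\eta_n|\le C\eps|n|$. Integrating \eqref{av} over one period gives $v_{n+1}-v_n=-2\pi\eps^2\sin\eta_n+O(\eps^3)$, so $|v_n-v_0|\le C\eps^3n^2$. By \eqref{concave}, for $n\ne0$ and small $\eps$,
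\[
\Re y_0(\eta_n,v_n)-y_0(0,v_0)\le(C\eps-c)\eps^2n^2<0 .
\]

Put $t_0=i(\sigma-\ell y_0)$ and $b=\sigma-\ell y_0(0,v_0)$. The set $K_0\setminus\{z^+\}$ is compact, so i) and ii) hold for $b'$ slightly larger than $b$. Finally $\Re t_0=\ell\Im y_0$. At $z^+$ its $v$-derivative vanishes by symmetry, and its $\eta$-derivative is $\ell$ times a number close to $-2r_0^{-2}$. The unstable direction at $z^+$ is not vertical, since otherwise reversibility would make it equal to the stable one. This proves iii).\qed

\end{document}
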